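# Ham-sandwich cuts from sidedness queries: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felsner and Pilz proved that a ham-sandwich cut of a two-coloured abstract order type can be found deterministically in linear time using only sidedness queries. We give a short, self-contained proof. The case of two separated sets is solved by quickselect. In the general case we search along a single level of the uncoloured arrangement, and constantly many separated cuts let us discard an eighth of the elements. The only algorithm we quote is linear-time selection.

## 1. Introduction

An *abstract order type* on a finite set $S$ is the system of triple orientations of a simple arrangement of pseudolines indexed by $S$. Planar point sets in general position are the realizable special case. A *sidedness query* returns the orientation of one triple in unit time. If $S$ is coloured red and blue, a pair of elements is a *ham-sandwich cut* if each of its two open sides contains at most half of the red elements and at most half of the blue elements.

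**Theorem** (Felsner and Pilz [6]). *A ham-sandwich cut of a two-coloured abstract order type on $n\ge2$ elements can be found deterministically in $O(n)$ time, using only sidedness queries.*

### Previous work

For points with coordinates, Megiddo [13] solved the linearly separated case in linear time. Edelsbrunner and Waupotitsch [4] solved the general case in $O(n\log n)$ time, and Lo, Matoušek and Steiger [10] reached linear time. For abstract order types, Aichholzer, Miltzow and Pilz [1] found an extreme point, and the hull edges crossed by a given line, in linear time.

To our knowledge, the proof in [6] is the only previous proof of the Theorem. It constructs "pseudo-verticals" and uses them to simulate the algorithm of [10].

### What is new

The contribution is the proof. Its main step, Proposition 5, reduces the general problem directly to the separated one. The table compares the two proofs.

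| Task | Proof in [6] | This proof |
|---|---|---|
| Fixing a reference order | Extreme-point algorithm of [1] | Not needed |
| Replacing vertical lines | Pseudo-verticals are constructed, shown not to cross, and compared | Not needed |
| Inner search | Two different pruning procedures, one using [1] | One symmetric quickselect (Proposition 4) |
| Outer search | Simulation of [10], using a second range space, a Haussler–Welzl bound, Levi's enlargement lemma and a trapezoid count | Search on one level, pruned by Lemma 1 (Proposition 5) |
| Deterministic sampling | VC-dimension theory and the algorithm of [12], both quoted | Proved by direct counting (Lemma 3) |

The only algorithm we quote is selection [2]: an element of prescribed rank in a linear order on $m$ elements can be found by comparisons in deterministic $O(m)$ time. We do not assume that a ham-sandwich cut exists.

Several ideas are borrowed.

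- Sweeps are the allowable sequences of Goodman and Pollack [7].
- Lemma 2 is known in much greater generality [3].
- Lemma 3 builds an $\varepsilon$-approximation by combining Willard's four-way partition [14] with a merge-and-reduce scheme in the style of Matoušek [12].
- The probes in Proposition 4 extend the randomized pruning steps of [6].
- Narrowing an interval and discarding lines that avoid a level is the strategy of [10]. Coarse approximations of levels appear in [5, 11], and Megiddo's method is used for pruning in [8].

Everything we need from this list, apart from the standard representation by sweeps, is proved below.

## 2. Sweeps and cuts

A *sweep* of $S$ consists of an integer $N\ge1$ and a linear order of $S$ for each *time* $t\in\mathbb Z$, such that:

- each step from $t$ to $t+1$ either changes nothing or swaps two adjacent elements;
- in any $N$ consecutive steps, each pair is swapped exactly once.

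Thus the order at time $t+N$ is the reverse of the order at time $t$. For distinct $a,b$, exactly one step modulo $2N$ changes $ab$ into $ba$. Let $L(a,b)$ be the set of elements in front of the pair at that step. The elements behind the pair form $L(b,a)$.

Every abstract order type has a sweep in which $L(a,b)$ is the set of elements to the left of the directed pair $(a,b)$. This is the standard representation [7, 9]: list the pseudolines along a vertical line moving across the arrangement, and continue by reversal. For a point set, one can instead sort the points along a rotating direction.

We fix such a sweep. A sidedness query then asks whether $c\in L(a,b)$. **Orders and times occur only in the analysis. The algorithms know only the answers to their queries.**

A *prefix at time $t$* is an initial segment of the order at time $t$. We use three immediate facts.

- *Complements.* The complement of a prefix at time $t$ is a prefix at times $t\pm N$.
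- *Restriction.* Restricting all orders to $H\subseteq S$ gives a sweep of $H$. Its prefixes and its sets $L(a,b)$ are obtained by intersecting with $H$. When working in a subset, we always use this restricted sweep.
- *Time reversal.* Running time backwards gives a sweep in which $L(a,b)$ and $L(b,a)$ are interchanged.

**Lemma 1.** *Let $X$ and $Y$ be prefixes of $H$ at two times at most $N$ apart. At every time between them, all of $X\cap Y$ precedes all of $H\setminus(X\cup Y)$. In particular, if $|X\cup Y|\le k$, then $X\cap Y$ stays among the first $k$ elements.*

*Proof.* An element of $X\cap Y$ precedes an element outside $X\cup Y$ at both times. The two are swapped at most once in between, hence not at all. ∎

Let $P$ be a prefix of $H$ at time $s$, let $Q=H\setminus P$, and let $1\le i\le|P|$ and $1\le j\le|Q|$. An *$(i,j)$-cut of $P$* is a pair $(p,q)\in P\times Q$ with
$$|L(p,q)\cap P|=i-1,\qquad |L(p,q)\cap Q|=j-1.$$
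Write each order as a word in two letters, $\mathsf P$ for the elements of $P$ and $\mathsf Q$ for those of $Q$.

**Lemma 2.** *The $(i,j)$-cut exists and is unique. It is the pair swapped at the unique step between $s$ and $s+N$ at which the $j$-th letter $\mathsf Q$ passes the $i$-th letter $\mathsf P$.*

*Proof.* Between these times, each pair $(p,q)\in P\times Q$ is swapped once, from $pq$ to $qp$. Other swaps do not change the word. So the word changes from $\mathsf{P\cdots PQ\cdots Q}$ to $\mathsf{Q\cdots QP\cdots P}$ by moves $\mathsf{PQ}\to\mathsf{QP}$, and the $j$-th $\mathsf Q$ passes the $i$-th $\mathsf P$ exactly once. The two displayed equations say precisely that the swap of $p$ and $q$ is this move. ∎

The *time of the cut* is the time in $(s,s+N]$ just after this step. At that time $L(p,q)$, $L(p,q)\cup\{q\}$ and $L(p,q)\cup\{p,q\}$ are all prefixes.

## 3. Finding an $(i,j)$-cut

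The next lemma is used only to choose quickselect pivots deterministically.

**Lemma 3.** *Given a nonempty set $P\subseteq S$, one can find in $O(|P|)$ time a nonempty subset $A$ of size $O(1)$ such that every prefix of $P$ containing at least half of $A$ has at least $|P|/16$ elements.*

*Proof.* A prefix $Z$ *splits* a set $G$ if it contains some but not all of $G$. Its *density* in $G$ is $|Z\cap G|/|G|$.

*Quartering.* Work in a subset $G$ of size $4g$. Some swap occurs at positions $2g$ and $2g+1$, since the first half of the order eventually changes. By trying all pairs we therefore find a prefix $X=L(a,b)\cup\{a\}$ of size $2g$, say at time $s$. By trying all pairs again we find its $(g,g)$-cut $(p,q)$, at a time $t\in(s,s+N]$. Put $Y=L(p,q)\cup\{p,q\}$. This takes $O(|G|^3)$ time, and each of the four parts
$$X\cap Y,\qquad G\setminus(X\cup Y),\qquad Y\setminus X,\qquad X\setminus Y$$
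has $g$ elements.

By Lemma 1, the first part precedes the second throughout $[s,t]$. By Lemma 1 applied to $Y$ and $G\setminus X$, the third part precedes the fourth throughout $[t,s+N]$. Every order of the sweep is one of these orders or the reverse of one. So no prefix splits all four parts.

*Thinning.* Let $|G|=4^\ell$ with $\ell\ge1$. Quarter recursively until all parts have four elements, and keep one element of each part. This takes $O(|G|^3)$ time and gives a set $G'$ of size $|G|/4$.

A prefix $Z$ splits at most $3^{\ell-1}$ of the final parts. A split part contributes at most $3$ in absolute value to $4|Z\cap G'|-|Z\cap G|$, and any other part contributes $0$. Hence the densities of $Z$ in $G$ and $G'$ differ by at most $(3/4)^\ell$.

*Iterating.* Take any $A_0\subseteq P$ of size $4^h>|P|/4$. For $r=0,1,\dots$, while $h-r>15$, divide $A_r$ arbitrarily into blocks of size $4^{\ell_r}$, where
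$$\ell_r=\min\{15+\lfloor r/3\rfloor,\ h-r\}.$$
Thin every block, obtaining a set $A_{r+1}$ of size $4^{h-r-1}$. Let $A$ be the final set, so that $|A|\le4^{15}$.

Round $r$ costs $O(4^{h-r}\,4^{2\ell_r})=O(|P|\,4^{-r/3})$, so the total time is $O(|P|)$. Every $\ell_r$ is at least $15$, and each value occurs at most four times. The densities of a prefix in $A_0$ and $A$ therefore differ by at most
$$4\sum_{\ell\ge15}(3/4)^\ell=16\,(3/4)^{15}<\tfrac14 .$$
A prefix containing at least half of $A$ thus has at least $|A_0|/4\ge|P|/16$ elements. ∎

**Proposition 4.** *Given $H$, a prefix $P$ of $H$, and $i,j$, the $(i,j)$-cut of $P$ can be found in $O(|H|)$ time.*

*Proof.* Let $Q=H\setminus P$. If $(p,q)$ is the $(i,j)$-cut of $P$, then $(q,p)$ is the $(j,i)$-cut of $Q$ in reversed time. So we may assume $|P|\ge|Q|$. Let $P$ be a prefix at time $s$.

Fix $p\in P$. Between $s$ and $s+N$ the elements of $Q$ pass $p$ one by one, and $q'$ does so before $q$ exactly when $q'\in L(p,q)$. Selection therefore finds the $j$-th element $q_p$ to pass $p$. It satisfies $|L(p,q_p)\cap Q|=j-1$. Let $\theta(p)$ be the time just after $q_p$ passes $p$.

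At that step, an element of $P$ in front of the pair has been passed by fewer than $j$ elements of $Q$. An element of $P$ behind the pair has already been passed by at least $j$. Hence
$$U_p:=\{p'\in P:\theta(p')\ge\theta(p)\}=(P\cap L(p,q_p))\cup\{p\},$$
$$V_p:=\{p'\in P:\theta(p')\le\theta(p)\}=P\setminus L(p,q_p).$$
Both sets are prefixes of $P$, the second being the complement of one. To *probe* $p$ means to compute $q_p$, $U_p$ and $V_p$, which takes $O(|H|)$ time. The desired cut is $(p,q_p)$ for the element $p$ with $|U_p|=i$, that is, the element with the $i$-th largest value of $\theta$.

Probe every element of the set $A$ from Lemma 3. Choose $a\in A$ such that $U_a$ and $V_a$ each contain at least half of $A$; a median of $A$ with respect to $\theta$ has this property. Then $|U_a|,|V_a|\ge|P|/16\ge|H|/32$.

- If $|U_a|=i$, return $(a,q_a)$.
- If $|U_a|<i$, delete $U_a$ and decrease $i$ by $|U_a|$.
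- If $|U_a|>i$, delete $V_a$.

Deleting elements of $P$ does not affect $q_p$ or $\theta(p)$ for the remaining $p$. So the smaller instance has the same answer, and we recurse. The running time satisfies $T(m)\le T(31m/32)+O(m)$, where $m=|H|$, and is therefore linear. ∎

## 4. Searching along one level

Let $H\subseteq S$ have $m$ elements and let $1\le k<m$. Write $K_\tau$ for the prefix of $H$ of size $k$ at time $\tau$, and $\operatorname{red}(X)$ for the number of red elements of $X$. Each step changes $\operatorname{red}(K_\tau)$ by at most one.

**Proposition 5.** *Let $s<t\le s+N$, and let $\rho\in\mathbb Z+\frac12$ lie between $\operatorname{red}(K_s)$ and $\operatorname{red}(K_t)$. Given $H$, $K_s$, $K_t$ and $\rho$, one can find in $O(m)$ time the pair swapped at some step between $s$ and $t$ at which $\operatorname{red}(K_\tau)$ crosses $\rho$.*

The idea is to move from $s$ to $t$ through prefixes of size about $3k/4$, exchanging about $k/4$ elements at a time. Each move uses quadratically many swaps, so there are only constantly many moves. During a move, Lemma 1 keeps the unexchanged elements inside $K_\tau$.

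*Proof.* Replacing $s,t,k,\rho$ by $s+N,\ t+N,\ m-k,\ \operatorname{red}(H)-\rho$ complements the sets $K_\tau$ and leaves the valid answers unchanged. So assume $k\ge m/2$.

If $k\le3$, then $m\le6$, and there are at most $15$ swaps between $s$ and $t$. The $(k,1)$-cut of $K_s$ is the next swap that changes this set. We follow these swaps one at a time until the red count crosses $\rho$.

Otherwise put $d=\lfloor k/4\rfloor\ge1$, so that $m\le2k\le14d$. Call a prefix *short* if it has $k-d$ elements. All cuts below are computed by Proposition 4.

**Step 1: the two ends.** The $(k-d+1,1)$-cut $(p,q)$ of $K_s$ gives a short prefix $X_0=L(p,q)\subset K_s$ at a time $x_0\in(s,s+N]$. The same construction in reversed time gives a short prefix $Y\subset K_t$ at a time $y\in[t-N,t)$. By Lemma 1,
$$X_0\subseteq K_\tau\ \text{ for } s\le\tau\le x_0,\qquad Y\subseteq K_\tau\ \text{ for } y\le\tau\le t. \tag{1}$$
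If $x_0\ge y$, these two intervals meet, so $|X_0\cup Y|\le k$. Consequently, $|Y\setminus X_0|>d$ implies $x_0<y$.

**Step 2: from $X_0$ to $Y$.** For $i=0,1,\dots$, as long as $|Y\setminus X_i|>d$, compute two cuts of $X_i$.

- The $(k-d,\,d)$-cut $(p,q)$, whose time we call $u_{i+1}$. It gives $K_{u_{i+1}}=L(p,q)\cup\{p,q\}$.
- The $(k-2d+1,\,d)$-cut $(p',q')$, whose time we call $x_{i+1}$. It gives the short prefix $X_{i+1}=L(p',q')\cup\{q'\}$, which has exactly $d$ elements outside $X_i$.

We claim that in each iteration
$$x_i<u_{i+1}\le x_{i+1}\le y. \tag{2}$$
We know that $s<x_i\le y<t$, by Step 1 for $i=0$ and by induction otherwise. Consider the words defined by $P=X_i$ during $[x_i,x_i+N]$, an interval that contains $y$. The $d$-th $\mathsf Q$ passes the letters $\mathsf P$ from last to first, which gives the first two inequalities. At time $y$, the prefix $Y$ contains more than $d$ letters $\mathsf Q$, and hence fewer than $k-2d$ letters $\mathsf P$. So the $d$-th $\mathsf Q$ has already passed the $(k-2d+1)$-th $\mathsf P$, which gives the third inequality.

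Between $x_i$ and $x_{i+1}$, every element of $X_i\setminus X_{i+1}$ is swapped with every element of $X_{i+1}\setminus X_i$. This accounts for $d^2$ swaps. There are at most $m^2/2\le98d^2$ swaps between $s$ and $t$. The loop therefore stops after $r\le98$ iterations, with $|Y\setminus X_r|\le d$. Possibly $r=0$.

**Step 3: pruning.** Put $u_0=s$ and $u_{r+1}=t$. By (2), $u_0<u_1<\dots<u_{r+1}$, and we know all the sets $K_{u_i}$. Choose $i\in\{0,\dots,r\}$ such that $\rho$ lies between $\operatorname{red}(K_{u_i})$ and $\operatorname{red}(K_{u_{i+1}})$. With the conventions $X_{-1}=X_0$, $x_{-1}=s$, $X_{r+1}=Y$ and $x_{r+1}=y$, define
$$C=X_{i-1}\cap X_i\cap X_{i+1}.$$

Consecutive sets $X_j,X_{j+1}$ differ by an exchange of at most $d$ elements. Hence $|C|\ge k-3d\ge k/4\ge m/8$. Also $|X_j\cup X_{j+1}|\le k$, so Lemma 1, or (1) when $j=-1$, gives
$$X_j\cap X_{j+1}\subseteq K_\tau\quad\text{whenever } x_j\le\tau\le x_{j+1}. \tag{3}$$
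By (2), every $\tau\in[u_i,u_{i+1}]$ satisfies one of the following:

- $x_{i-1}\le\tau\le x_i$;
- $x_i\le\tau\le x_{i+1}$;
- $i=r$ and $y\le\tau\le t$.

In each case $C\subseteq K_\tau$, by (3) in the first two and by (1) in the third.

Thus, throughout $[u_i,u_{i+1}]$, the set $K_\tau\setminus C$ is the prefix of $H\setminus C$ of size $k-|C|\ge1$. We recurse on
$$H\setminus C,\qquad K_{u_i}\setminus C,\qquad K_{u_{i+1}}\setminus C,\qquad \rho-\operatorname{red}(C).$$
Every valid answer to this instance is valid for the original one. We computed $O(1)$ cuts and discarded at least $m/8$ elements. The running time satisfies $T(m)\le T(7m/8)+O(m)$ and is therefore linear. ∎

## 5. Proof of the Theorem

Let $R$ and $B$ be the colour classes. If both are nonempty, we may assume that both have odd size. Indeed, from a class of size $2c$ we set one element aside. A ham-sandwich cut of what remains has at most $c-1$ elements of that class on each side, hence at most $c$ once the element is restored.

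Put $k=\lfloor n/2\rfloor$. For any pair $(a,b)$, the set $P=L(a,b)\cup\{a\}$ is a nonempty proper prefix. Since $2\le k+1\le n$, we can choose $1\le i\le|P|$ and $1\le j\le n-|P|$ with $i+j=k+1$. Compute the $(i,j)$-cut $(p,q)$ of $P$. It has $|L(p,q)|=k-1$, so it is a ham-sandwich cut if only one colour occurs.

Otherwise $n=2k$. The set $L(p,q)\cup\{q\}$ is the prefix $K_s$ of size $k$ at some time $s$, and its complement is $K_{s+N}$. Their red counts sum to the odd number $|R|$, so $\rho=|R|/2$ lies between them.

Proposition 5 finds in $O(n)$ time a pair whose swap takes the red count of $K_\tau$ across $|R|/2$. Name the pair $(a,b)$ so that the swap changes $K_\tau$ from $L(a,b)\cup\{a\}$ to $L(a,b)\cup\{b\}$. Exactly one of $a,b$ is red, and $L(a,b)$ contains $(|R|-1)/2$ red elements. Since $|L(a,b)|=k-1$, it contains $(|B|-1)/2$ blue elements. The other side, $L(b,a)$, then has the same two counts. Hence $(a,b)$ is a ham-sandwich cut. ∎

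**Remark.** The constant in Lemma 3 is very large, and we have not tried to reduce it. If expected linear time suffices, that lemma can be dropped. In Proposition 4, probe a single uniformly random $a\in P$. With probability at least $1/2$, both $U_a$ and $V_a$ have at least $|P|/4$ elements, and the rest of the proof is unchanged.
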